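# Jordan cells in transfer matrices for colored spanning forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brankov, Poghosyan, Priezzhev and Ruelle dressed Lieb's transfer matrix for dimers with colors that propagate along the branches of a spanning forest. They found one Jordan cell on strips of widths 3 and 5, and conjectured that Jordan cells are always present. We prove this for every odd width $N\ge3$, and construct a number of cells that grows exponentially with $N$. We then show that no Jordan cell of this matrix reaches the conformal part of the spectrum, because the colors die out at a rate bounded below uniformly in $N$. Finally, we modify the color rule on the same space of states. The new matrix has Jordan cells at eigenvalues whose scaled gaps converge to each positive integer.

## 1. Introduction

Spanning trees obey a non-local constraint, yet they can be counted exactly. Kirchhoff's theorem gives their number as a determinant [1], Temperley's correspondence turns them into dimer coverings [2, 3], and their branches are loop-erased random walks [4]. In two dimensions their scaling limit is expected to be a logarithmic conformal field theory. The lattice signature of such a theory is a Jordan cell of the transfer matrix, that is, a Jordan block of size at least 2.

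Whether such cells occur depends on the degrees of freedom that the transfer matrix carries. They occur for critical dense polymers in the link representation [5, 6]. They have also been observed at small sizes for dimers rotated by 45 degrees, with suitable boundary conditions [7]. Lieb's transfer matrix for dimers [8, 9] is symmetric and has none. It gives rise to indecomposable Temperley–Lieb and Virasoro modules, but $L_0$ remains diagonalizable on the latter [10, 11].

To bring connectivity into Lieb's formalism, Brankov, Poghosyan, Priezzhev and Ruelle [12] gave distinct colors to the $K$ roots of a forest on a strip of width $N=2K-1$, and let the colors climb the trees. They defined a colored transfer matrix $\mathcal T$ and its restriction $\mathcal T^{\rm restr}$ to the states produced from their in-state. For $N=3$ and $5$ they found a single Jordan cell in $\mathcal T^{\rm restr}$, and they conjectured that the colored matrix has Jordan cells in general. We know of no later progress on this conjecture.

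Our purpose is to prove it, and to decide whether the cells matter in the scaling limit. Let $\Lambda$ be the largest eigenvalue of $\mathcal T$. By the conformal part of the spectrum we mean the eigenvalues whose scaled gap $\frac K\pi\log(\Lambda/|\lambda|)$ stays bounded as $K\to\infty$. We obtain three results.

1. For every $K\ge2$, $\mathcal T^{\rm restr}$ has a Jordan cell with eigenvalue 1. For $K\ge4$, the number of such cells is at least
$$
J_K=\sum_{k=2}^{\lfloor K/2\rfloor}\binom Kk\binom{K-k-1}{k-1}\sim\frac{3^{K+1/2}}{4\sqrt{\pi K}} .\tag{1.1}
$$
2. For $K\ge4$, every Jordan cell of $\mathcal T$ has an eigenvalue of modulus at most $(1-2\times10^{-7})\Lambda$. The conformal part of the spectrum therefore contains none.
3. A local change of the color rule gives a matrix $\widehat{\mathcal T}$ with the same spectral radius $\Lambda$. For each integer $h\ge1$ and all $K>h$, it has a Jordan cell whose scaled gap tends to $h$ as $K\to\infty$.

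In Section 2 we recall the colored matrix and write it as a product of two simple operators. Section 3 constructs the Jordan cells. Section 4 collects the forest counts needed later. Section 5 proves the uniform gap, and Section 6 introduces and studies $\widehat{\mathcal T}$.

## 2. Colored forests from dimers

We consider a vertical strip with $N=2K-1$ columns, $K\ge2$, and give all dimers weight 1. A site carries an up spin if a dimer joins it to the site above, and a down spin otherwise. Lieb's transfer matrix
$$
T=\exp\Big(\sum_{i=1}^{N-1}\sigma_i^-\sigma_{i+1}^-\Big)\prod_{i=1}^N\sigma_i^x
$$
is real and symmetric, and its square is
$$
T^2=\exp\Big(\sum_i\sigma_i^-\sigma_{i+1}^-\Big)\exp\Big(\sum_i\sigma_i^+\sigma_{i+1}^+\Big).\tag{2.1}
$$

We call *vertices* the sites lying in an odd column and an even row. The dimer covering a vertex defines an arrow from it to a neighbouring vertex, two lattice spacings away. The arrows never form a loop, since a loop would enclose an odd number of sites that would have to be matched among themselves.

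In [12], each odd column also carries a label in $\{0,1,\dots,K\}$. The non-zero labels are the colors. A vertex whose arrow points down, left or right takes the label of the vertex it points to. A vertex whose arrow points up takes the label 0. On an odd row, an up spin keeps the label of the vertex below it.

The matrix $\mathcal T$ transfers spins and labels from one odd row to the next odd row. It begins and ends by resetting the labels of down spins to 0. We may therefore ignore states with a colored down spin, which only add diagonalizable zero eigenvalues.

We write the remaining states as words:

- at an odd site, a number $a\in\{0,\dots,K\}$ is an up spin with label $a$, and $\mathsf d$ is a down spin;
- at an even site, a dot is an up spin, and $\mathsf x$ is a down spin.

The in-state of [12] is $S_1=1\cdot2\cdot\ldots\cdot K$. Adding the labels to the two factors in (2.1) gives
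$$
\mathcal T=FE,\tag{2.2}
$$
where $E$ and $F$ place the horizontal dimers of the even row and of the next odd row, respectively.

- $E$ sums over all sets of disjoint adjacent pairs $\mathsf{dx}$ or $\mathsf{xd}$, and turns their spins up. Each chosen pair is an arrow going from the $\mathsf d$ across the $\mathsf x$. That $\mathsf d$ receives the label found at the end of its chain of horizontal arrows. The label is 0 if the chain ends on an unpaired $\mathsf d$, which is a vertex pointing up.
- $F$ sums over all sets of disjoint pairs of adjacent up spins. It turns their spins down and forgets their labels.

The rule for $E$ is what the left and right sweeps of [12] accomplish. Indeed, a cluster of horizontally connected vertices contains exactly one vertex without a horizontal arrow, and all the others enter the sweeps with label 0. As an illustration, for $N=3$,
$$
\mathcal T(1\mathsf{xd})=F(1\mathsf{xd}+1\cdot1)=2\,(1\mathsf{xd})+(1\cdot1)+(\mathsf{dx}1),
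$$
which is the third column of the $7\times7$ matrix displayed in [12].

A word is *reachable* if it occurs in $\mathcal T^mS_1$ for some $m\ge0$. The matrix $\mathcal T^{\rm restr}$ is the restriction of $\mathcal T$ to the span of the reachable words. Both $E$ and $F$ have non-negative entries and unit diagonal. Hence, if a word $\sigma$ is reachable, so is every word occurring in $E\sigma$ or $F\sigma$.

We will use twice the following consequence of the Jordan normal form. For large $m$, a matrix element of $M^m$ has a unique expansion $\sum_{\lambda\ne0}p_\lambda(m)\lambda^m$ with polynomial coefficients. If $p_\lambda$ is not constant, then $M$ has a Jordan cell with eigenvalue $\lambda$.

## 3. Jordan cells at every width

### 3.1. The in-state

Set $n=K-1$. A color that has disappeared never comes back, so we may compute modulo the words in which one of the colors $1,\dots,n$ is absent.

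For $1\le t\le n$, let $P_t$, $A_t$ and $B_t$ be obtained from $1\cdot2\cdot\ldots\cdot n$ by replacing the letter $t$ with $t\cdot t$, $\mathsf{dx}t$ and $t\mathsf{xd}$, respectively. With $B_0=A_{n+1}=0$, the rules of Section 2 give
$$
\begin{aligned}
ES_1&=S_1, & FS_1&=S_1+B_n,\\
EP_t&=P_t, & FP_t&=P_t+B_{t-1}+A_t+B_t+A_{t+1},\\
EA_t&=A_t+P_t, & FA_t&=A_t,\\
EB_t&=B_t+P_t, & FB_t&=B_t .
\end{aligned}\tag{3.1}
$$
In the right column, $F$ can only turn down the letter $K$ or one of the two copies of $t$.

Define a linear form $\ell$ by $\ell(B_n)=1$ and $\ell(A_t)=(-1)^{n-t+1}$, and let it vanish on the other words. Then $\ell(B_{t-1}+A_t+B_t+A_{t+1})=0$ for all $t$. By (3.1), $\ell(\mathcal Tv)-\ell(v)$ is therefore the coefficient of $S_1$ in $v$, for any $v$ in the span of these words. That coefficient equals 1 in every $\mathcal T^mS_1$, and we obtain
$$
\langle B_n|\mathcal T^m|S_1\rangle-\sum_{t=1}^n(-1)^{n-t}\langle A_t|\mathcal T^m|S_1\rangle=m .\tag{3.2}
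$$
Thus $\mathcal T^{\rm restr}$ has a Jordan cell with eigenvalue 1 for every odd $N\ge3$. This proves the conjecture of [12].

### 3.2. A family of Jordan pairs

To find more cells we change basis. For each color $c\ge1$, let $\bar c$ be the up spin with label $c$ minus the up spin with label 0. The words written with $\mathsf d$, $0$ and barred letters at the odd sites form a new basis.

Two observations make this basis convenient. First, $F$ never turns down a barred letter: it forgets the label, so the two contributions cancel. Second, no horizontal arrow crosses a dot, so $E$ acts independently on pieces of a word that are separated by dots.

Consider the blocks
$$
\beta(c)=\mathsf{dx}\bar c-\bar c\,\mathsf{xd},\qquad
\gamma(c)=\bar c\,\mathsf x\,0\cdot\mathsf d-\mathsf d\cdot0\,\mathsf x\,\bar c .\tag{3.3}
$$
Both are fixed by $E$. For $\beta(c)$, the two terms produce the same extra contribution $c\cdot c-0\cdot0$, with opposite signs. In $\gamma(c)$, no $\mathsf d$ is adjacent to an $\mathsf x$.

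Now fix $1\le n\le K-1$ and any colors $c_1,\dots,c_n$. Given $I\subset\{1,\dots,n\}$, put $b_t=\beta(c_t)$ for $t\in I$ and $b_t=\bar c_t$ for $t\notin I$. If $|I|=K-n$, the vector
$$
z_I=b_1\cdot b_2\cdot\ldots\cdot b_n\tag{3.4}
$$
has the width of the strip. It is fixed by $E$ and by $F$, so $\mathcal Tz_I=z_I$.

If $|I|=K-n-1$, there is room for one more vertex. Let $\epsilon_i=(-1)^{\#\{t\le i\,:\,t\notin I\}}$ and define
$$
y_I=\sum_{i=0}^n\epsilon_i\;b_1\cdot\ldots\cdot b_i\cdot0\cdot b_{i+1}\cdot\ldots\cdot b_n
+\sum_{t\in I}\epsilon_t\;b_1\cdot\ldots\cdot b_{t-1}\cdot\gamma(c_t)\cdot b_{t+1}\cdot\ldots\cdot b_n .\tag{3.5}
$$
All its blocks are fixed by $E$, so $Ey_I=y_I$.

Each word of $y_I$ contains exactly one letter 0, and $F-1$ turns this letter down together with one adjacent dot. We group the resulting terms according to the block to which the new $\mathsf x$ is attached. The block $b_t$ is then replaced by
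$$
\epsilon_{t-1}\,\mathsf{dx}\,b_t+\epsilon_t\,b_t\,\mathsf{xd}
+\mathbf 1_{t\in I}\;\epsilon_t\,\big(\bar c_t\,\mathsf{xdxd}-\mathsf{dxdx}\,\bar c_t\big),\tag{3.6}
$$
where the last term comes from $\gamma(c_t)$.

If $t\notin I$, then $\epsilon_t=-\epsilon_{t-1}$, and (3.6) equals $\epsilon_{t-1}\beta(c_t)$. If $t\in I$, then $\epsilon_t=\epsilon_{t-1}$, and (3.6) vanishes because
$$
\mathsf{dx}\,\beta(c)+\beta(c)\,\mathsf{xd}=\mathsf{dxdx}\,\bar c-\bar c\,\mathsf{xdxd}.
$$
We have found
$$
(\mathcal T-1)\,y_I=\sum_{t\notin I}\epsilon_{t-1}\,z_{I\cup\{t\}},\qquad(\mathcal T-1)^2y_I=0 .\tag{3.7}
$$

The number of Jordan cells with eigenvalue 1 is the dimension of $\ker(\mathcal T-1)\cap\operatorname{im}(\mathcal T-1)$. It remains to count independent vectors among the right-hand sides in (3.7).

The vectors (3.4), for all choices of $n$, of the colors and of $I$, are linearly independent. Indeed, any one of their barred words displays the sequence of colors, and it displays $I$ as the set of barred letters adjacent to an $\mathsf x$.

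Keep now only the sets $I$ that do not contain 1. The sum in (3.7) then contains $z_{I\cup\{1\}}$ with coefficient 1, and no other term whose index set contains 1. These sums are therefore independent. Writing $k=K-n$, each sequence of $n$ colors contributes
$$
\binom{n-1}{k-1}=\binom{K-k-1}{k-1}\tag{3.8}
$$
Jordan cells to the full matrix $\mathcal T$. The colors $c_t$ need not be distinct, so the full matrix has Jordan cells even when only one color is used.

### 3.3. Reaching the pairs from the in-state

We now show that $y_I$ lies in the span of the reachable words when $c_1<\dots<c_n$ and $k\ge2$.

Call a word *admissible* if it satisfies three conditions:

- all its spins are up;
- its colors appear in increasing order, each in a single run of equal letters;
- at least two neighbouring vertices have the same label.

For $K\ge3$, every admissible word is reachable. To see this, we use the following moves and their mirror images, in which each step is a term of $E$ or $F$:
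$$
a\cdot b\to a\,\mathsf{xd}\to a\cdot a,\qquad\quad
c\cdot c\cdot c\to\mathsf{dxdx}\,c\to0\cdot\mathsf{dx}\,c\to0\cdot c\cdot c .\tag{3.9}
$$
The first move shifts the boundary between two runs by one step. With it we can delete a run, or give the existing runs any positive lengths with sum $K$.

Take an admissible target that contains at least one color. Starting from $S_1$, delete the unwanted colors. The target has at most $K-1$ runs, so as long as one of its runs of zeros is missing, the current word has at most $K-2$ runs. We can then give length at least 3 to a colored run next to the missing one, and apply the second move. Once all the runs are present, we adjust their lengths. The word with only zeros follows from $0\cdot c\cdot\ldots\cdot c$ by the first move.

Now expand $y_I$ in the original basis, so that each $\bar c_t$ becomes $c_t$ or 0. Every resulting word is obtained from a word with all spins up by the substitutions
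$$
a\cdot a\to\mathsf{dx}\,a,\qquad\quad a\cdot a\cdot a\to\mathsf{dxdx}\,a\to\mathsf d\cdot0\,\mathsf x\,a,
$$
and their mirror images, with $a$ possibly 0. These steps are again terms of $F$ and $E$. The starting word is admissible, because the colors $c_t$ increase and $I$ is not empty for $k\ge2$. Hence $y_I$ is a combination of reachable words.

There are $\binom Kk$ increasing sequences of $K-k$ colors. Summing (3.8) over them and over $k\ge2$, we find that $\mathcal T^{\rm restr}$ has at least $J_K$ Jordan cells, with $J_K$ given in (1.1). For $N=7,9,11,13$, these numbers are $6,20,65,189$. The single cell seen in [12] is thus special to the two smallest widths.

The summand in (1.1) equals
$$
\frac{k}{K-k}\cdot\frac{K!}{k!^2\,(K-2k)!}.
$$
The second factors sum to the central trinomial coefficient, which is asymptotic to $3^{K+1/2}/(2\sqrt{\pi K})$. They concentrate around $k=K/3$, where the first factor is $1/2$. This gives the asymptotic form in (1.1).

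## 4. Counting forests

Consider the grid of vertices $(j,y)$ with $1\le j\le K$ and $1\le y\le m$. We attach to it a row of roots at $y=0$, and sometimes a second one at $y=m+1$.

We use Kirchhoff's theorem in the following standard form [1, 13]. The number of spanning forests flowing to a given set of roots is $\det\Delta$, where $\Delta$ is the Laplacian with Dirichlet conditions on the roots. The fraction of these forests in which a vertex $w$ flows to a prescribed subset of the roots is $f(w)$, where $f$ is the harmonic function equal to 1 on that subset and to 0 on the other roots.

The horizontal part of $\Delta$ has orthonormal eigenvectors $\varphi_k(j)\propto\cos\big(\pi k(j-\frac12)/K\big)$, for $0\le k\le K-1$. Its eigenvalues are
$$
\nu_k=4\sin^2\frac{\pi k}{2K}=\mu_k+\mu_k^{-1}-2,\qquad\mu_k=e^{\omega_k}\ge1 .\tag{4.1}
$$
In mode $k$, $\Delta$ is the $m\times m$ tridiagonal matrix with $2+\nu_k$ on the diagonal and $-1$ next to it. When there are no roots at the top, the last diagonal entry is $1+\nu_k$ instead. Define
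$$
s_k(m)=\frac{\sinh m\omega_k}{\sinh\omega_k},\qquad
D_k(m)=s_k(m+1)-s_k(m)=\frac{\cosh(m+\frac12)\omega_k}{\cosh\frac12\omega_k},\tag{4.2}
$$
with $s_0(m)=m$ and $D_0(m)=1$. The numbers of forests with one and with two rows of roots are then
$$
Z_m=\prod_{k=0}^{K-1}D_k(m),\qquad Z'_m=\prod_{k=0}^{K-1}s_k(m+1).\tag{4.3}
$$
At fixed $K$, both $Z_m^{1/m}$ and $Z_m'^{\,1/m}$ converge to
$$
\Lambda=\prod_{k=1}^{K-1}\mu_k .\tag{4.4}
$$

The in-state freezes the first row of vertices, which we may regard as the row of roots. By Temperley's correspondence, the dimer coverings of the next $2m$ rows are in bijection with the forests counted by $Z_m$. So $Z_m$ is the diagonal entry of $T^{2m+2}$ for the state with all spins up, and $\Lambda$ is an eigenvalue of $T^2$.

Conversely, any entry of $T^{2m}$ counts dimer configurations with prescribed initial and final spins. The arrows of such a configuration form a forest with two rows of roots, and this forest determines the configuration.

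To see this, note that two configurations with the same arrows would differ along a cycle that avoids the vertices. Such a cycle runs along even columns and odd rows, so it surrounds a vertex. No arrow can cross it, since its sites are matched among themselves. The arrows inside would then form a loop, which is impossible.

Every entry of $T^{2m}$ is therefore at most $Z_m'$, and $\Lambda$ is the largest eigenvalue of $T^2$.

## 5. Losing the colors

The words without colors span an invariant subspace, on which $\mathcal T$ acts as the symmetric matrix $T^2$. Let $\mathcal T_{\rm col}$ be the matrix induced on the quotient, and let $\rho$ be its spectral radius. We assume $K\ge4$ and estimate $\rho/\Lambda$. The idea, familiar from Kesten's pattern theorem for self-avoiding walks [14], is that a long path is unlikely to avoid a given local pattern. Here the pattern is an upward step.

Consider an entry of $\mathcal T^m$ whose final word has a color in position $j_0$. In each configuration that it counts, the branch issued from $(j_0,m)$ reaches row 0 without any upward step, since such a step would give it the label 0. By the injection of Section 4,
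$$
\text{each entry of }\mathcal T_{\rm col}^m\ \le\ Z'_m\,\max_{j_0}\mathbb P\big[\text{the branch from }(j_0,m)\text{ reaches row }0\text{ with no upward step}\big].\tag{5.1}
$$
Here $\mathbb P$ is the uniform measure on forests with two rows of roots.

We reveal the branch one step at a time. Let $\eta$ be the part already revealed, and let $f$ be the function that equals 0 on $\eta$, equals 1 on the roots, and is harmonic elsewhere. Erase the arrows of $\eta$ and regard its vertices as additional roots. The forests in which the branch next moves to $w$ become exactly the forests in which $w$ flows to the original roots. By Kirchhoff's theorem, the next step goes to $w$ with probability proportional to $f(w)$. This is the Laplacian random walk [15].

The function $f$ is non-negative, and degrees are at most 4. So if $w$ and $w'$ are opposite corners of a lattice square, then
$$
f(w')\le16f(w),\tag{5.2}
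$$
provided that $w$ and one of the two remaining corners are neither roots nor on $\eta$.

Suppose the branch has made no upward step so far, and has just stepped down to $(j,y)$ with $3\le y\le m-1$. No other vertex of $\eta$ lies in row $y$ or below. Since $K\ge4$, we may assume by reflection that $j+2\le K$. We bound the probabilities of three successive steps, updating $\eta$ and $f$ each time and omitting vertices outside the strip.

1. *Down to $(j,y-1)$.* By (5.2), $f(j\pm1,y)\le16f(j,y-1)$. This step has probability at least $1/33$.
2. *Right to $(j+1,y-1)$.* Passing through row $y-2$, we get $f(j-1,y-1)\le16f(j,y-2)\le256f(j+1,y-1)$. This step has probability at least $1/273$.
3. *Up to $(j+1,y)$.* Passing through column $j+2$, we get $f(j+1,y-2)\le16f(j+2,y-1)\le256f(j+1,y)$. This step has probability at least $1/273$.

Thus, conditionally on its past, the branch steps upward before reaching row $y-2$ with probability at least
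$$
\delta=\frac1{33\cdot273^2}>4\times10^{-7}.
$$
Applying this at $y=m-1,m-3,\dots$ bounds the probability in (5.1) by $(1-\delta)^{\lfloor m/2\rfloor-1}$. Taking $m$-th roots gives $\rho\le\sqrt{1-\delta}\,\Lambda$.

For a bound in the other direction, consider the forests counted by $Z_m$ whose first column points straight down. Each of them contributes a word containing the color 1 to $\mathcal T^{m+1}S_1$. Their number is the determinant of $\Delta$ with that column removed.

By Cauchy interlacing, the $K-1$ horizontal eigenvalues of this smaller matrix, in increasing order, are at least $\nu_0,\dots,\nu_{K-2}$. The determinant of each mode increases with its horizontal eigenvalue, so the number of these forests is at least $Z_m/D_{K-1}(m)$. Since $\mu_{K-1}<3+2\sqrt2$, we arrive at
$$
3-2\sqrt2\ \le\ \frac\rho\Lambda\ \le\ 1-2\times10^{-7}\qquad(K\ge4).\tag{5.3}
$$
The constants are crude, but they do not depend on the width.

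If $|\lambda|>\rho$, the generalized eigenspace of $\mathcal T$ for $\lambda$ projects to zero in the quotient. It therefore lies in the colorless subspace, where $\mathcal T$ is symmetric. Above the level $\rho$, the colored matrix has exactly the eigenvalues and multiplicities of Lieb's $T^2$, and no Jordan cell.

In particular, $\Lambda$ is the largest eigenvalue of $\mathcal T$, and the scaled gap of every Jordan cell grows at least linearly with $K$. This holds for all the cells of $\mathcal T$, not only those constructed in Section 3.

## 6. Transfer matrix with conserved colors

The colors of [12] die out because they cannot follow upward arrows. This can be repaired without enlarging the space $(\mathbb C^{K+1})^{\otimes K}\otimes(\mathbb C^2)^{\otimes N}$, by using the states in which a down spin carries a color.

The label of an odd site will now record the color of the vertical arrow passing through it, whichever way that arrow points. We define $\langle\sigma'|\widehat{\mathcal T}|\sigma\rangle$ as the number of ways to make two choices. First, we place dimers on the next two rows according to Lieb's rules, taking the spins of $\sigma$ to those of $\sigma'$. Second, we give colors $\kappa_1,\dots,\kappa_K\in\{1,\dots,K\}$ to the new vertices, subject to three conditions:

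1. $\kappa_j$ equals the $j$-th label of $\sigma$ whenever that label is non-zero;
2. vertices joined by a horizontal arrow have the same color;
3. the $j$-th label of $\sigma'$ is $\kappa_j$ if site $2j-1$ of the new odd row is covered by a vertical dimer, and is 0 otherwise.

A branch that points upward thus carries a provisional color, and wrong choices are eliminated when it meets the rest of its tree. Starting from $S_1$, a completed forest has exactly one allowed coloring, in which every vertex has the color of its root.

It follows that $Z_m$ is a sum of entries of $\widehat{\mathcal T}^{m+1}$. On the other hand, the coloring of any configuration is determined by its first and last rows of vertices, so each entry of $\widehat{\mathcal T}^m$ is at most $K^{2K}Z_m'$. The spectral radius of $\widehat{\mathcal T}$ is therefore $\Lambda$.

To detect Jordan cells, put $u=(1,m)$, $v=(2,m)$ and $w=(1,1)$. Among the forests counted by $Z_m$, let $W_m$ be the number in which $v$ points to $u$ and $u$ has color 1. Then
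$$
W_m=\langle\phi|\widehat{\mathcal T}^m|S_1\rangle\qquad(m\ge1),\tag{6.1}
$$
where $\langle\phi|$ does not depend on $m$. It counts the ways of closing the strip with a last row of vertices that has no upward dimer, contains the arrow from $v$ to $u$, obeys conditions 1 and 2, and has $\kappa_1=1$.

Erasing the arrow from $v$ to $u$ identifies these forests with the forests in which $v$ is an additional root and $u$ flows to $(1,0)$. Let $G=\Delta^{-1}$. There are $Z_mG(v,v)$ forests with the additional root. The harmonic function equal to 1 at $(1,0)$ and to 0 on the other roots, including $v$, is
$$
G(\cdot,w)-\frac{G(\cdot,v)\,G(v,w)}{G(v,v)}.
$$
Hence
$$
W_m=Z_m\big[G(v,v)G(u,w)-G(u,v)G(v,w)\big].\tag{6.2}
$$

In mode $k$, the $(m,1)$ and $(m,m)$ entries of the inverse tridiagonal matrix are $1/D_k(m)$ and $s_k(m)/D_k(m)$. When we insert the mode expansions into (6.2), the terms with equal indices cancel, leaving
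$$
W_m=\sum_{k\ne l}\varphi_k(1)\varphi_l(2)\big[\varphi_k(1)\varphi_l(2)-\varphi_k(2)\varphi_l(1)\big]\;s_l(m)\prod_{p\ne k,l}D_p(m).\tag{6.3}
$$
For $N=3$ this reads $W_m=\frac12\big(m+s_1(m)\big)$. Its first values $1,3,9$ agree with the entries $\langle1\mathsf{xd}|\mathcal T^m|S_1\rangle$ of the $7\times7$ matrix of [12].

All the factors in (6.3) are combinations of pure exponentials in $m$, except $s_0(m)=m$. Using $\varphi_0=K^{-1/2}$ and the boundary equation $\varphi_k(1)-\varphi_k(2)=\nu_k\varphi_k(1)$, we obtain
$$
W_m=\frac mK\sum_{k=1}^{K-1}\nu_k\,\varphi_k(1)^2\prod_{p\ge1,\ p\ne k}D_p(m)\;+\;\text{pure exponentials}.\tag{6.4}
$$

For $k\ge1$ we have $\nu_k\varphi_k(1)^2>0$. Each $D_p(m)$ is a combination of $\mu_p^m$ and $\mu_p^{-m}$ with positive coefficients. No cancellation can therefore occur among the terms proportional to $m$, even when some exponentials coincide.

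We conclude that, for every $K\ge2$, the matrix $\widehat{\mathcal T}$ has a Jordan cell at each of the eigenvalues
$$
\lambda_{k,Q}=\Lambda\,\mu_k^{-1}\prod_{p\in Q}\mu_p^{-2},\qquad1\le k\le K-1,\quad Q\subset\{1,\dots,K-1\}\setminus\{k\}.\tag{6.5}
$$
By (6.1), these cells already occur in the invariant subspace generated by the in-state.

From (4.1), $\omega_p=\pi p/K+O(K^{-3})$ at fixed $p$. For fixed $k$ and $Q$, this gives
$$
\lim_{K\to\infty}\frac K\pi\log\frac{\Lambda}{\lambda_{k,Q}}=k+2\sum_{p\in Q}p .\tag{6.6}
$$
Taking $Q$ empty yields every positive integer, as announced.

The cell found in [12] at $N=3$ thus has two continuations to wider strips, since $1=\Lambda/\mu_1$ at that width. For $\mathcal T$, it stays at the eigenvalue 1 and leaves the conformal spectrum. For $\widehat{\mathcal T}$, it follows $\Lambda/\mu_1$ and has limiting scaled gap 1. The latter cell comes from the zero mode of the horizontal Laplacian, in analogy with the fermionic zero modes responsible for the Jordan cells of dense polymers [16].

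We have not determined the complete Jordan form of either matrix. In particular, we do not know whether $\mathcal T$ has cells of size greater than 2. The Virasoro modules carried by $\widehat{\mathcal T}$ in the scaling limit also remain to be identified.
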